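# Open non-negatively $c$-curved manifolds have explicit metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a complete Riemannian manifold of non-negative $c$-curvature, the curvature tensor at one point determines the metric on the whole injectivity domain of that point, up to sharp dimension-free factors. On a noncompact manifold the estimate becomes an identity: normally to a soul, the inverse metric is a quadratic polynomial. The weak Ma–Trudinger–Wang condition suffices for this identity unless the manifold is diffeomorphic to $\mathbb R^n$, and on $\mathbb R^2$ it does not suffice.

## 1 Introduction and main results

In Monge's problem on a Riemannian manifold with cost $c=\frac12d^2$, the optimal map has the form $\exp(\operatorname{grad}u)$ [Mc]. Its regularity is governed by a fourth-order expression in $c$ found by Ma, Trudinger and Wang [MTW]. Loeper [Lo] showed that a sign condition on this expression, called A3w, is necessary for continuity and forces $\sec\ge0$. Kim and McCann recognized the expression as a curvature [KM1] and introduced the stronger conditions NNCC and APCC recalled below. They proved [KM2] that round spheres are NNCC, that products and Riemannian submersions of complete manifolds preserve NNCC, and that both factors of an A3w product are NNCC.

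The underlying geometric problem is to find the manifolds which satisfy these conditions. Near the round sphere the conditions are flexible. Small $C^4$ perturbations preserve A3w [FR, FRV2], and Delanoë and Ge [DG] proved the same for APCC on $S^2$. Positive curvature alone does not suffice [K, FRV1]. As for structure, Villani's conjecture that A3w makes injectivity domains convex was recently proved for compact manifolds [O], after partial results in [LV, FGR]. Lebedeva [Le] showed that an NNCC manifold with a flat open subset is flat. In the present paper, we compute the metric of every noncompact NNCC manifold from data carried by a compact submanifold.

Throughout, $(M,g)$ is smooth, complete, connected, without boundary and of dimension $n\ge2$. It is called *open* if it is noncompact. Set
$$\bar I(x)=\{v\in T_xM: d(x,\exp_xv)=|v|\},\qquad I(x)=\bigcup_{0\le t<1}t\bar I(x).$$
For $v\in I(x)$, let $A(x,v)$ be the Hessian of $c(\cdot,\exp_xv)$ at $x$. The $c$-curvature is
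$$\mathcal C(x,v)(\xi,\eta)=-\frac{d^2}{ds^2}A(x,v+s\eta)(\xi,\xi)\Big|_{s=0}.$$

**Definition 1.** $M$ is NNCC if $\mathcal C\ge0$, and A3w if $\mathcal C(x,v)(\xi,\eta)\ge0$ whenever $\xi\perp\eta$. It is APCC if it is NNCC and $\mathcal C(x,v)(\xi,\eta)$ vanishes only when $v,\xi,\eta$ span at most a line.

In [DG] the inequalities are imposed up to the first conjugate point, so our rigidity statements apply to that definition as well. Write $R_v=R(\cdot,v)v$ for the Jacobi operator. Our first result reads as follows.

**Theorem 1.** *Let $M$ be NNCC and diffeomorphic to $\mathbb R^n$. There is a point $o$ such that $\exp_o$ is a diffeomorphism and*
$$(\exp_o^*g)_y=\big\langle(\mathrm{Id}+\tfrac13R_y)^{-1}\,\cdot\,,\cdot\,\big\rangle\qquad\text{for all }y\in T_oM.$$

Such a metric is thus rational, and determined by $n^2(n^2-1)/12$ numbers. Theorem 1 is a special case of the next statement. Given a submanifold $S$ with normal bundle $\nu$, we describe a tangent vector to $\nu$ by its projection $X\in TS$ and its vertical part $Y\in\nu$ for the normal connection.

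**Theorem 2.** *Let $M$ be open. Assume that it is NNCC, or that it is A3w and not diffeomorphic to $\mathbb R^n$. Then $M$ contains a compact, totally convex, NNCC submanifold $S$ without boundary whose normal exponential map is a diffeomorphism $\nu\to M$. The metric pulled back by this map is*
$$|(X,Y)|_y^2=|X|^2+\big\langle(\mathrm{Id}+\tfrac13R_y)^{-1}Y,Y\big\rangle,\qquad y\in\nu.\tag{1}$$

Nothing of this kind follows from $\sec\ge0$, since such a metric can be altered outside a thin tube around its soul [Gu].

**Corollary 1.**

1. *The open NNCC surfaces are the flat ones and the planes with metric $dr^2+\dfrac{r^2\,d\vartheta^2}{1+\kappa r^2/3}$, $\kappa>0$.*
2. *Every APCC manifold is compact.*
3. *Let $M$ be open, simply connected, non-negatively curved and not diffeomorphic to $\mathbb R^n$, with a soul of codimension at most two (automatic if $n\le4$). Then $M$ is A3w if and only if it is NNCC, if and only if it is isometric to $P\times\mathbb R$, $P\times\mathbb R^2$ or $(P\times\mathbb C)/S^1$ with $P$ compact and NNCC. Here $S^1$ acts freely and isometrically on $P$, and by multiplication on $\mathbb C$.*

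Formula (1) is the limiting case of an estimate which also holds on compact manifolds. Let $G(v)$ be the endomorphism of $T_xM$ representing $(\exp_x^*g)_v$, and let $N(v)=\inf\{\lambda>0:v\in\lambda I(x)\}$.

**Theorem 3.** *If $M$ is NNCC, then for all $x\in M$ and $v\in I(x)$,*
$$\mathrm{Id}+\frac{R_v}{3\,(1+N(-v))^2}\ \le\ G(v)^{-1}\ \le\ \mathrm{Id}+\frac{R_v}{3\,(1-N(v))^2}.\tag{2}$$
*Both bounds are sharp.*

Finally, the exception made in Theorem 2 is necessary.

**Theorem 4.** *Let $0\ne k\in C_c^\infty((1,2))$. For small $\varepsilon\neq0$, the plane with metric $dr^2+f^2d\vartheta^2$, where $f^{-2}=1+r^{-2}+\varepsilon k(r)$, is A3w but not NNCC.*

Whether A3w and NNCC differ for Riemannian manifolds was left open in [KM2]. We do not classify the compact NNCC manifolds. In codimension above two, we also do not decide which of the metrics (1) are NNCC.

Section 2 expresses the $c$-curvature along a tangent plane through one scalar function, from which Theorem 3 follows in Section 3. To reach (1), we must find points and directions where $N(v)=N(-v)=0$. Section 4 shows that flat surfaces extend indefinitely, and Section 5 uses this to construct $S$. The pieces are assembled in Section 6, and Theorem 4 is proved in Section 7. We need the convexity theorem of [O] without compactness; its proof is adapted in Appendix A.

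Symmetric forms are identified with endomorphisms. The letter $C$ denotes constants which may change from line to line.

## 2 $c$-curvature expression along a plane

### 2.1 General case

Set $\Phi=\mathrm{Id}-A$. In a parallel frame along $\gamma(t)=\exp_x(tv)$, let $J_0,J_1$ be the matrix solutions of the Jacobi equation with $J_0(0)=\dot J_1(0)=\mathrm{Id}$ and $\dot J_0(0)=J_1(0)=0$. Let $\mathrm{Ind}$ be the index form of $\gamma|_{[0,1]}$. The second variation formula gives
$$A(x,tv)=tJ_1(t)^{-1}J_0(t),\qquad A(x,v)(\xi,\xi)=\min_{Y(0)=\xi,\ Y(1)=0}\mathrm{Ind}(Y,Y).\tag{3}$$
In particular,
$$\Phi(x,v)v=0,\qquad \Phi(x,v)=\tfrac13R_v+O(|v|^3).\tag{4}$$
Differentiating (3) and using the constancy of Wronskians, we get
$$\frac d{dt}\,\frac{\Phi(x,tv)}t=\frac{G(tv)^{-1}-\mathrm{Id}}{t^2}.\tag{5}$$

By (4), $\mathcal C(x,0)(\xi,\eta)=\frac23\langle R_\eta\xi,\xi\rangle$. Thus A3w implies $\sec\ge0$, which we assume from now on. Rauch's theorem gives $G\le\mathrm{Id}$ on $\bar I(x)$. Hence $\Phi(x,tv)/t$ is non-negative and non-decreasing for $t>0$. Moreover,
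$$\Phi(x,v)\xi=0\iff\text{the parallel field }\xi(t)\text{ along }\gamma|_{[0,1]}\text{ is a Jacobi field}.\tag{6}$$
Indeed, testing (3) with $(1-t)\xi(t)$ gives $\Phi(\xi,\xi)\ge\int_0^1(1-t)^2\langle R_{\dot\gamma}\xi,\xi\rangle\,dt$. If $R_{\dot\gamma}\xi\equiv0$, this test field is the minimizer.

Fix a plane $P\subset T_xM$, with area form $\wedge$. By (4),
$$\Phi(x,w)(\xi,\xi)=\varphi(w)\,(w\wedge\xi)^2\qquad(w\in P\cap I(x),\ \xi\in P).$$
The function $\varphi\ge0$ is smooth away from $0$ and continuous at $0$, with $\varphi(0)=\frac13\sec(P)$. On a surface, this is essentially the scalar used in [DG, FRV1]. The computation in the next lemma is familiar from the theory of monotone matrix functions [Do].

**Lemma 1.** *Suppose that $\mathcal C(x,w)(\xi,\eta)\ge0$ for all $w\in P\cap I(x)$ and $\xi,\eta\in P$. Let $0\ne v\in P$. On the interval $\mathbb Rv\cap I(x)$, either $\varphi\equiv0$, or $\varphi>0$ and $1/\varphi$ is concave.*

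**Proof.** Consider a segment $w+s\eta$ in $P\cap I(x)$ with $w\wedge\eta\ne0$. As $\xi$ ranges over $P$, the function $(w+s\eta)\wedge\xi$ ranges over all affine functions $\ell(s)$. So $\ell^2\varphi$ is convex on the segment for every affine $\ell$. By continuity, the same holds on $\mathbb Rv\cap I(x)$.

For distinct $w_0,w_1$ in this interval, $w=(1-\lambda)w_0+\lambda w_1$ with $0<\lambda<1$, and any reals $a_0,a_1$, we thus have
$$\big((1-\lambda)a_0+\lambda a_1\big)^2\varphi(w)\le(1-\lambda)a_0^2\varphi(w_0)+\lambda a_1^2\varphi(w_1).$$
If $\varphi(w_0)=0$, the choice $(a_0,a_1)=(1,0)$ gives $\varphi(w)=0$, so $\varphi$ vanishes on the whole interval. If $\varphi$ has no zero, the choice $a_i=1/\varphi(w_i)$ gives the concavity of $1/\varphi$. ∎

### 2.2 The model case

Let $\mathbb R$ act on $\mathbb C\times\mathbb R$ by the screw motions $\sigma_\alpha(\zeta,h)=(e^{i\alpha}\zeta,h+\alpha)$. The map $(\zeta,h)\mapsto e^{-ih}\zeta$ is a Riemannian submersion onto the plane with metric $dr^2+r^2(1+r^2)^{-1}d\vartheta^2$. We call this plane the *model*. It is NNCC by [KM2].

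Let $x=s\ge0$ and $\rho=\sqrt{1+s^2}$. A vector $v$ at $x$, with radial and angular components $(v_1,v_2)$, has the horizontal lift $(v_1+iv_2/\rho,\,-sv_2/\rho)$ at $\tilde x=(s,0)$. Therefore
$$\exp_xv=(s+v_1+iv_2/\rho)\,e^{isv_2/\rho}.\tag{7}$$
Identify $v$ and $\xi$ with their lifts. The second derivative at $\lambda=0$ of $\frac12|\sigma_{\lambda a}(\tilde x+\lambda\xi)-\tilde x-v|^2$ equals
$$|\xi|^2+2a\,(v\wedge\xi)/\rho+a^2(\rho^2+sv_1).$$
For small $v$, its minimum over $a$ is $A(x,v)(\xi,\xi)$. Hence
$$1/\varphi(v)=\rho^2(\rho^2+sv_1).\tag{8}$$
By analyticity, (8) holds for all $v$ if $A$ is defined by the first formula of (3).

Finally, for $s'\ge0$ we have $d(s,-s')^2=\min_\alpha(|s+s'e^{i\alpha}|^2+\alpha^2)$, which equals $(s+s')^2$ exactly when $ss'\le1$. So the inward meridian from $x$ minimizes precisely up to the zero of (8).

## 3 The distortion estimate

Theorem 3 follows from the next proposition, applied to all planes through $v$.

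**Proposition 1.** *Under the assumption of Lemma 1, the inequalities (2) hold between quadratic forms on $P$, for every $v\in P\cap I(x)$.*

**Proof.** Since $G(v)v=v$ and $R_vv=0$, it suffices to take $v\ne0$ and to test on a unit vector $\xi\in P$ orthogonal to $v$. By (5),
$$\langle G(v)^{-1}\xi,\xi\rangle-1=|v|^2\,\frac d{dt}\big(t\varphi(tv)\big)\Big|_{t=1},\qquad \tfrac13\langle R_v\xi,\xi\rangle=|v|^2\varphi(0).$$
If $\varphi\equiv0$ on $\mathbb Rv\cap I(x)$, there is nothing to prove. Otherwise $\psi(t)=1/\varphi(tv)$ is positive and concave on $(-a,b)$, where $a=1/N(-v)$ and $b=1/N(v)>1$ may be infinite. This gives
$$\Big(1-\frac1b\Big)\psi(0)\le\psi(1)\le\Big(1+\frac1a\Big)\psi(0).$$
Evaluating the tangent line to $\psi$ at $1$ at the points $0$ and $b$, we also get
$$\psi(0)\le\psi(1)-\psi'(1)\le\frac{\psi(1)}{1-1/b}.$$
So $(t/\psi)'(1)=(\psi(1)-\psi'(1))/\psi(1)^2$ lies between $\varphi(0)(1+1/a)^{-2}$ and $\varphi(0)(1-1/b)^{-2}$. ∎

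In the model, $\psi$ is affine. By Section 2.2, the lower bound of (2) is attained there for outward radial vectors, and the upper bound for inward ones.

## 4 Flat surfaces

In this section and the next, $M$ is only assumed A3w. We call a map from an open subset of a Euclidean plane to $M$ *flat* if it is a totally geodesic isometric immersion. Under a flat map, constant vector fields along straight segments become parallel Jacobi fields. Recall also that, since $\sec\ge0$, we have $R(T,L)L=0$ whenever $T,L$ lie in a plane of zero curvature.

**Lemma 2.** *Let $P\subset T_xM$ be a plane and $\Omega$ an open subset of $P\cap I(x)$ with $t\Omega\subset\Omega$ for $0<t\le1$. If $\Phi(x,w)$ vanishes on $P$ for all $w\in\Omega$, then $\exp_x$ is flat on $\Omega$.*

**Proof.** For $w\in\Omega$ and $\eta\in P$, let $F(t,s)=\exp_x(t(w+s\eta))$ and $L=\partial_sF$. By (6), $L/t$ is the parallel translate of $\eta$. Thus $\exp_x$ is isometric on $\Omega$, $\nabla_tL=L/t$, and $R(\partial_tF,L)L=0$. The field $W=\nabla_sL$ then satisfies $\nabla_tW=\nabla_s\nabla_tL=W/t$, so $W/t$ is parallel. Since $W=O(t^2)$, it vanishes. Hence segments of $\Omega$ are mapped to geodesics. ∎

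The next statement is in the spirit of Lebedeva's theorem [Le].

**Proposition 2.** *If $\exp_x$ is flat near the origin of a plane $P\subset T_xM$, then it is flat on $P$.*

**Proof.** Let $F=\exp_x|_P$, and suppose that $F$ is flat on a bounded open disc $D$ centered at $0$. By compactness of $\partial D$, it suffices to show that $F$ is flat near any given $b\in\partial D$.

Let $\delta>0$ bound the injectivity radius from below on $F(\bar D)$. Choose $a\in D\setminus\mathbb Rb$ with $|a-b|<\delta/2$. Since $b-a$ is not normal to $\partial D$ at $b$, there is $a'\in D$ with $|a'-b|<\delta/2$ and $\langle b-a,a'-b\rangle>0$. Put $x'=F(a)$ and $w_0=a'-a$, and identify $P$ with $dF_a(P)$. Then $\exp_{x'}w=F(a+w)$ whenever $a+w\in D$. By (6), $\Phi(x',w_0)$ vanishes on $P$.

The disc $\Omega=\{w\in P:\langle w,w_0-w\rangle>0\}$ has diameter $[0,w_0]$. It contains $b-a$, and its closure lies in $I(x')$. Let $w\in\Omega\setminus\mathbb Rw_0$, and let $[w_0,w_1]$ be the chord through $w$. By Thales' theorem, $w_1$ is orthogonal to this chord. Thus A3w makes $\Phi(x',\cdot)(w_1,w_1)$ convex on the chord. This function vanishes at $w_0$, and at $w_1$ by (4), hence at $w$. So $\Phi(x',w)$ kills the independent vectors $w_1$ and $w$.

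By continuity and Lemma 2, $\exp_{x'}$ is flat on $\Omega$. Near $b$, the maps $F$ and $\exp_{x'}(\cdot-a)$ both send the lines through the origin of $P$ to geodesics. They agree on $D$, hence near $b$. ∎

## 5 Rays of an open A3w manifold

The proof of the following lemma is postponed to Appendix A.

**Lemma 3.** *Every set $\bar I(x)$ is convex.*

Consequently, the cone of rays $\Lambda(x)=\{u:\mathbb R_+u\subset\bar I(x)\}$ is convex, and it is the recession cone of $\bar I(x)$. Its graph is closed in $TM$.

**Proposition 3.** *Let $M$ be open. There is a compact totally convex submanifold $S$ without boundary such that, for all $z\in S$:*

*(a) $d(S,\exp_zu)=|u|$ for every $u\in\nu_z$;*

*(b) $\exp_z$ is flat on every plane spanned by a vector of $T_zS$ and a vector of $\nu_z$.*

For a soul, (b) is Perelman's theorem [P]. We shall need it before knowing that $S$ has no boundary.

### 5.1 A minimal convex set

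We use the following facts from [CG].

- The Busemann function $b_\gamma=\sup_{t>0}\,(t-d(\cdot,\gamma(t)))$ of a unit speed ray $\gamma$ is convex and 1-Lipschitz. From each point there issues a ray along which it grows at unit rate.
- The intersection of the sets $\{b_\gamma\le0\}$, over all rays from a given point, is compact.
- A closed totally convex set is a topological manifold, possibly with boundary. Its interior is smooth, totally geodesic and dense, and contains every smooth submanifold of the same dimension which lies in the set.

By Zorn's lemma, there is a minimal nonempty compact intersection $S$ of sublevel sets of Busemann functions. By minimality, *every Busemann function is constant on $S$.* Let $S^\circ$ be the interior of $S$ as a manifold.

Consider the convex 1-Lipschitz functions which vanish on $S$ and grow at unit rate along some ray from each point. This family is compact for locally uniform convergence, and it contains every Busemann function up to a constant. So its pointwise maximum $h$ belongs to it, and $S=\{h\le0\}$.

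Let $\mathcal A(x)\subset\Lambda(x)$ be the set of unit vectors $a$ such that $h(\exp_xta)=h(x)+t$ for all $t\ge0$. Then
$$h'(x;\xi)=\max_{a\in\mathcal A(x)}\langle a,\xi\rangle.\tag{9}$$
Indeed, $h\ge h(x)+t-d(\cdot,\exp_xta)$ with equality at $x$, which gives the inequality $\ge$. Apply it at $x_s=\exp_x(s\xi)$ with $a_s\in\mathcal A(x_s)$. By convexity, $h(x_s)-h(x)\le s\langle a_s,\dot x_s\rangle$, and $s\downarrow0$ gives the other inequality.

### 5.2 The rays from $S^\circ$

Fix $z\in S^\circ$. We claim that $\Lambda(z)=\nu_z$.

Let $u\in\Lambda(z)$ be a unit vector. The Busemann function of its ray vanishes at $z$, hence on $S$. Therefore
$$d(S,\exp_ztu)=t\qquad(t\ge0),\tag{10}$$
and in particular $u\in\nu_z$.

Conversely, let $u\in\nu_z$ be a unit vector. Take $y=\exp_z(ru)$, with $r>0$ so small that $ru\in I(z)$ and $z$ is the only point of $S$ nearest to $y$. For $0<\varepsilon<h(y)$, let $z_\varepsilon$ be a point of $\{h\le\varepsilon\}$ nearest to $y$, and let $u_\varepsilon$ be the unit direction of a segment from $z_\varepsilon$ to $y$. Then $h(z_\varepsilon)=\varepsilon$, and $(z_\varepsilon,u_\varepsilon)\to(z,u)$ as $\varepsilon\to0$.

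Suppose that $u_\varepsilon\notin\Lambda(z_\varepsilon)$. This cone is closed and convex, so some $\xi$ satisfies $\langle\xi,u_\varepsilon\rangle>0\ge\langle\xi,a\rangle$ for all $a\in\Lambda(z_\varepsilon)$. Choose $\zeta$ with $\exp_{z_\varepsilon}\zeta=z$. By convexity, $h'(z_\varepsilon;\zeta)\le-\varepsilon$. By (9), for small $\lambda>0$, moving from $z_\varepsilon$ in the direction $\xi+\lambda\zeta$ decreases both $h$ and the distance to $y$. This contradicts the choice of $z_\varepsilon$. Hence $u_\varepsilon\in\Lambda(z_\varepsilon)$, and in the limit $u\in\Lambda(z)$.

The claim and Lemma 3 yield
$$\bar I(z)=B_z+\nu_z,\qquad B_z=\bar I(z)\cap T_zS\ \text{ compact}.\tag{11}$$

### 5.3 Flat planes

Let $X\in T_zS$ and $u\in\nu_z$ be unit vectors. By (10), the restriction of $c(\cdot,\exp_ztu)$ to $S$ is minimal at $z$. So $\Phi(z,tu)(X,X)\le1$ for all $t>0$. Since $\Phi(z,tu)/t$ is non-negative and non-decreasing, we get $\Phi(z,tu)X=0$. This holds at every point of $S^\circ$, and for $-u$ as well.

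Let $u(s)$ be the parallel translate of $u$ along $z_s=\exp_z(sX)$, for small $s$, and put $F(s,t)=\exp_{z_s}(tu(s))$. By (6), $\partial_sF$ is parallel in $t$ and spans with $\partial_tF$ a plane of zero curvature. Then
$$\nabla_t\nabla_s\partial_sF=R(\partial_tF,\partial_sF)\partial_sF=0,$$
so $\nabla_s\partial_sF=0$. Thus $F$ is flat, and $F(s,t)=\exp_z(sX+tu)$. Proposition 2 gives (b) at all points of $S^\circ$.

### 5.4 Minimizing vectors with the same endpoint

**Lemma 4.** *Let $z\in S^\circ$, and let $w=v+u$ and $w'=v'+u'$ be vectors of $\bar I(z)$, split according to (11). If $\exp_zw=\exp_zw'$, then $|u|=|u'|$.*

**Proof.** By symmetry, it suffices to prove $|u|\le|u'|$ when $u\ne0$. By (b) and (11), $\gamma(t)=\exp_z(w+tu)$ is a geodesic of speed $|u|$, and
$$d(z,\gamma(t))=|w+tu|\qquad(t\in\mathbb R).$$

Take any $t_1$ and any $w_1\in\bar I(z)$ with $\exp_zw_1=\gamma(t_1)$. Let $E$ be the parallel field along $\beta(s)=\exp_z(sw_1)$ with $E(1)=\dot\gamma(t_1)$, and put $e=E(0)$. The curve
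$$\beta_\tau(s)=\exp_{\beta(s)}(s\tau E(s)),\qquad 0\le s\le1,$$
joins $z$ to $\gamma(t_1+\tau)$. Its velocity is the final value of a Jacobi field, along a geodesic tangent to $E(s)$, with initial data $(\dot\beta(s),\tau E(s))$. The tangential part of this field is affine. Its normal part has zero initial derivative, so for small $|\tau|$ it does not grow, by Rauch's second comparison theorem [CE]. Hence $|\dot\beta_\tau|\le|w_1+\tau e|$, and
$$|w+t_1u+\tau u|^2\le|w_1+\tau e|^2$$
for small $\tau$ of both signs. These two polynomials have the same constant and leading terms, so they are equal. Therefore $\beta_\tau$ is a minimizing geodesic. Its initial velocity is $w_1+\tau e$, so
$$w_1+\tau e\in\bar I(z),\qquad\exp_z(w_1+\tau e)=\gamma(t_1+\tau)\tag{12}$$
for small $|\tau|$.

The linear map $d\exp_z(w_1)$ has norm at most one. By strict convexity of the norm, $e$ is thus the only preimage of $\dot\gamma(t_1)$ of length $|u|$.

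Now start from $t_1=0$ and $w_1=w'$, and consider the maximal interval of $\tau$ on which (12) holds. At a finite endpoint, (12) would still hold by continuity. The construction above, applied there, would produce the same $e$ by uniqueness, and so extend the interval. Hence $w'+\mathbb Re\subset\bar I(z)$, which forces $e\in\nu_z$. The equality of the two polynomials gives
$$|u|^2=\langle w,u\rangle=\langle w',e\rangle=\langle u',e\rangle\le|u'|\,|u|.\qquad∎$$

### 5.5 Concluding the proof of Proposition 3

Fix $z\in S^\circ$. By Lemma 4, the formula $\chi(\exp_z(v+u))=|u|$ defines a function on $M$. It is continuous because $\exp_z:\bar I(z)\to M$ is proper and onto.

Let $w=v+u\in I(z)$. By (b), the parallel translate $U$ of $u$ along $\exp_z(sw)$ is a Jacobi field. So $\langle d\exp_z(w)\eta,U(1)\rangle=\langle\eta,u\rangle$ for all $\eta$. This means that $\operatorname{grad}(\chi^2/2)=U(1)$, whose length is $\chi$. Hence $\chi$ is locally 1-Lipschitz off the cut locus of $z$.

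The cut locus is the image of the boundary of a convex set under a smooth proper map, so it has locally finite $\mathcal H^{n-1}$ measure. In a chart, almost every coordinate line meets it in a locally finite set. Thus $\chi$ is absolutely continuous on almost every such line, and it is 1-Lipschitz on $M$.

Let $\gamma$ be any ray. Since $B_z$ is bounded, $d(z,\gamma(t))-\chi(\gamma(t))\to0$. For $x\in\exp_z(B_z)$ we have $\chi(x)=0$, hence $d(x,\gamma(t))\ge\chi(\gamma(t))$. It follows that $b_\gamma(x)\le b_\gamma(z)$. By the definition of $S$,
$$\exp_z(B_z)\subset S.$$
The sets $B_z$ contain balls of $T_zS$ whose radius is independent of $z\in S^\circ$. As $S^\circ$ is dense and $S$ is totally convex, every point of $S$ lies in the image of such an open ball. So $S=S^\circ$. Property (a) is (10), and (b) was proved in Section 5.3. ∎

## 6 Proof of Theorem 2

Take $S$ from Proposition 3. By (a), the normal geodesics have no focal points and do not meet outside $S$. So the normal exponential map is a diffeomorphism. In particular, $S$ is a point exactly when $M$ is diffeomorphic to $\mathbb R^n$, and Theorem 1 is a case of Theorem 2.

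Suppose that $\dim S\ge1$. We remove the orthogonality constraint as Kim and McCann do for products [KM2]. Let $E$ be either $\nu_z$ or $T_zS$, and let $e$ be a unit vector of $E^\perp$. Take $w\in E\cap I(z)$, $\xi,\eta\in E$ and $\beta\ne0$. By (b) and (6), $\Phi(z,w+s\eta+s\beta e)\,e=0$ for small $s$. With $\alpha=-\langle\xi,\eta\rangle/\beta$, A3w therefore gives
$$\mathcal C(z,w)(\xi,\eta+\beta e)=\mathcal C(z,w)(\xi+\alpha e,\eta+\beta e)\ge0.$$
Letting $\beta\to0$, we obtain $\mathcal C(z,w)(\xi,\eta)\ge0$. For $E=T_zS$, this says that $S$ is NNCC, since $S$ is totally convex and totally geodesic.

Under either hypothesis of the theorem, Proposition 1 now applies to every plane of $\nu_z$. For $y\in\nu_z$, (a) gives $N(y)=N(-y)=0$, so the two bounds of (2) coincide. For $X\in T_zS$, we have $R_yX=0$ and $G(y)X=X$ by (b), (5) and (6). Altogether,
$$G(y)^{-1}=\mathrm{Id}+\tfrac13R_y.$$
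The normal exponential map sends $(X,Y)$ to the final value of the Jacobi field along $\exp_z(ty)$ with initial data $(X,Y)$. This value is the parallel translate of $X$ plus $d\exp_z(y)Y$. The scalar product of the two summands is $\langle X,Y\rangle=0$. Formula (1) follows. ∎

**Proof of Corollary 1.** (1) If $S$ is a circle, the metric (1) is flat. If $S$ is a point, (1) is the stated metric, with $\kappa\ge0$ the curvature at that point. Conversely, for $\kappa>0$ this metric is homothetic to the model.

(2) An APCC manifold has positive curvature. If it were open, $S$ would thus be a point $o$, by (b). Then (5) gives $\Phi(o,y)=\frac13R_y$. So $\mathcal C(o,y)(\xi,\xi)=0$ for all $y$ and $\xi$, contradicting APCC.

(3) The listed manifolds are NNCC by [KM2]. Conversely, let $M$ be A3w. The submanifold $S$ is homotopy equivalent to $M$, so it is simply connected and has the dimension of a soul. In codimension one, (1) is a product metric.

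In codimension two, let $P$ be the unit normal bundle, $\theta$ its connection form and $\omega$ its curvature form on $S$. Let $\kappa(z)=\sec(\nu_z)$. Then (1) reads
$$g_S+dr^2+f^2\theta^2,\qquad f^{-2}=r^{-2}+\kappa/3.$$
For orthonormal $X,X'\in TS$ and $V$ tangent to the circles, O'Neill's formulas give
$$\sec(X,X')=\sec_S(X,X')-\tfrac34f^2\omega(X,X')^2,\qquad \sec(X,V)=-\frac{\nabla df(X,X)}f+\tfrac14f^2|\omega(X,\cdot)|^2.$$
Hence $f|\omega|\le C$ and $\nabla df\le Cf$ on $S$, uniformly in $r$. Integrating along geodesics from a minimum point of $f(\cdot,r)$, we get $\max_Sf\le C\min_Sf$.

If $\kappa$ has a zero, letting $r\to\infty$ shows that $\kappa\equiv0$ and then that $\omega\equiv0$. In that case $M=S\times\mathbb R^2$.

If $\kappa>0$, then $M=(P\times\mathbb C)/S^1$ for the metric $g_S+3\kappa^{-1}\theta^2$ on $P$. Seen from base points with $r\to\infty$, $M$ converges smoothly to $P\times\mathbb R$. A3w passes to this limit, because being the unique, nonconjugate minimizing vector to a point is stable under such convergence. So $P\times\mathbb R$ is A3w, and $P$ is NNCC by [KM2]. ∎

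## 7 Proof of Theorem 4

For small $\varepsilon$, the curvature is positive, $f\le1$ and $f'>0$. If $\varepsilon\ne0$, the metric is not one of those of Corollary 1(1), so it is not NNCC. We must check A3w.

Put $\Psi=1/\varphi$. For orthonormal $\xi,\eta$ and $\sigma=\langle v,\eta\rangle$, we have $\Phi(\xi,\xi)=\sigma^2/\Psi$, hence
$$\Psi^3\,\mathcal C(x,v)(\xi,\eta)=2(\Psi-\sigma\Psi_\eta)^2-\sigma^2\Psi\Psi_{\eta\eta}.\tag{13}$$

If the geodesic avoids the annulus $1\le r\le2$, then $\Psi$ is affine near $v$ by (8), and we are done. A minimizing geodesic which meets the annulus has an endpoint in $\{r\le4\}$, since the parallels have length at most $2\pi$. As A3w is symmetric in the two endpoints [KM1], we may assume that $x$ has radius $s\le4$ and polar angle $0$.

For $|v|\le1$ and $\varepsilon=0$, (8) and (13) give $\mathcal C=2\Psi(v-\sigma\eta)^2/\Psi(v)^3>0$. By compactness, this positivity persists for small $\varepsilon$. So let $t=|v|\ge1$.

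Let $\alpha$ be the angle from $\partial_r$ to $v$, and $m=f(s)\sin\alpha$ the Clairaut constant. By reflection, we may assume $m\ge0$. Reflection symmetry also shows that the polar angle $\Delta$ swept by a minimizing geodesic is at most $\pi$. Since $\dot\vartheta=m/f^2$, it follows that $mt\le\pi$. With the notation of Section 2.2, put
$$p=sv_1,\qquad q=sv_2/\rho,$$
so that $mt=q\,\rho f(s)/s=q(1+O(\varepsilon))$.

### 7.1 Expansion of $\Psi$

By (3), $\Psi/t=(1/t-H)^{-1}$, where $H\in\mathbb{RP}^1$ is the ratio $J_0/J_1$ of the scalar Jacobi solutions at arclength $t$. All unit speed geodesics from $\{r\le4\}$ remain in $\{r>2\}$ after a fixed time $T$. For $t>T$, $H$ is therefore a Möbius transform of the corresponding ratio for the model, started at time $T$. By (8), $H$ is smooth in $1/t$ up to $1/t=0$.

The normal component of the rotation field is a Jacobi field $J=f\cos\alpha$, with $\dot J=f'$. In the model, (8) gives $H=-\dot J/J$ at $1/t=0$. Transporting this relation from time $T$ back to time $0$, we find $\Psi/t=(f/f')(s)\cos\alpha$ at $1/t=0$. Thus
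$$\Psi=t\,\frac{f(s)}{f'(s)}\cos\alpha+Z,\tag{14}$$
where $Z$ is a smooth function of $(x,v/t,1/t,\varepsilon)$, equal to $\rho^4$ when $\varepsilon=0$.

By symmetry, $Z_\alpha$ vanishes on $\{m=0\}$, which is a regular level set in the unit tangent bundle. So $Z_\alpha$ is $\varepsilon m$ times a smooth function.

Let $\beta$ be the angle from $v$ to $\eta$. In polar coordinates on $T_xM$, (14) and $mt\le\pi$ give
$$\Psi-\sigma\Psi_\eta=(\rho^4+O(\varepsilon))\cos^2\beta+\rho^3q\,(1+O(\varepsilon))\sin\beta\cos\beta+\Psi\sin^2\beta,$$
$$|\Psi_{\eta\eta}|\le C|\varepsilon|\,t^{-2}(t^{-1}+\sin^2\beta).$$
Put $Q=\cos^2\beta+\Psi\sin^2\beta$. Since $0<\Psi\le Ct$, the last term of (13) is at most $C|\varepsilon|Q^2$ in absolute value. We prove below that, for small $\varepsilon$ and $v\in I(x)$,
$$\Psi\ge\tfrac3{10}\rho^2q^2.\tag{15}$$
Because $\frac3{10}>\frac14$, this gives $\Psi-\sigma\Psi_\eta\ge Q/C$. Then (13) is non-negative for small $\varepsilon$, as required.

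### 7.2 Proof of (15)

We use the variables $(s,p,q,\varepsilon)$, with $0\le s\le4$ and $(p,q)\ne0$. The direction of $v$ and the quantity $1/t=s/\sqrt{p^2+\rho^2q^2}$ are smooth in these variables, up to $s=0$. By (14), so is $\Psi$, and
$$\Psi=\rho^2(\rho^2+p)+O(\varepsilon)(1+|p|).$$
The polar angle of $\exp_xv$ is smooth too, as long as this point is not the origin. Indeed, for $t>T$ it equals the angle at time $T$ plus $m(t-T)+m\int_T^tr^{-2}$, and $r^2$ is a quadratic polynomial in time by (7). For $\varepsilon=0$, (7) gives
$$\Delta=\arg(s^2+p+iq)+q.$$
Hence, when $\varepsilon=0$ and $q>0$, the inequality $\Delta\le\pi$ means that $q<\pi$ and
$$\rho^2+p\ge1-q\cot q.\tag{16}$$
Note that $1-q\cot q\ge q^2/3$.

Suppose that (15) fails along a sequence with $\varepsilon\to0$. Then $q>0$, and $(s,p,q)$ is bounded, so we may assume that it converges. If the limit of $q$ is positive, (16) gives a contradiction. So $q\to0$, and hence $\rho^2+p\to0$.

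Near this limit point, $\Delta-\pi$ extends smoothly as an odd function of $q$. Thus $\Theta=(\pi-\Delta)/q$ is smooth and even in $q$. At the limit point, $\Theta=0$ and $\partial_p\Theta=1$. So the condition $\Theta\ge0$ reads $p\ge p_1(s,q,\varepsilon)$, with $p_1$ smooth and even in $q$. Since $\partial_p\Psi>0$, we have $\Psi\ge\Psi|_{p=p_1}$.

For $q=0$ and $s>0$, the equation $\Theta=0$ says that $v$ is conjugate, so $\Psi=0$ there. Therefore $\Psi|_{p=p_1}=\mu q^2$ with $\mu$ continuous. By (16), $\mu=\rho^2/3$ at the limit point. So (15) holds near that point, a contradiction. ∎

## A Proof of Lemma 3

We follow the continuation method of [O]. To avoid compactness of $M$, we use a compactly supported potential, and we replace the covering argument of [O] by the persistence of strict local minima.

Let $\mathcal G(x)$ be the set of nonconjugate vectors of $\bar I(x)$. For $w\in\mathcal G(x)$, a local inverse of $(x',w')\mapsto(x',\exp_{x'}w')$ defines a smooth branch $\hat c=\frac12|w'|^2$ of the cost, with $\operatorname{grad}_{x'}\hat c=-w'$. Its Hessian extends $A$ smoothly. By continuity, (3), (4) and A3w remain valid on $\mathcal G(x)$.

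### A.1 Excluding conjugate vectors

We claim that *a segment of $\bar I(x)$ with endpoints in $\mathcal G(x)$ lies in $\mathcal G(x)$.* The claim and its proof come from [O, Section 3].

Let $\eta$ be the direction of the segment. By A3w, the forms $\Phi(x,rw)$ are uniformly bounded on $\eta^\perp$, for $w$ in the segment and $\frac12\le r<1$. If $\langle w,\eta\rangle\ne0$, then (4) and $\Phi\ge0$ show that $A(x,rw)$ stays bounded as $r\uparrow1$. By (3), the range of $J_1(1)$ then contains that of $J_0(1)$. The two ranges span the whole space, so $w$ is nonconjugate.

It remains to treat a point $v\perp\eta$ inside the segment. The function $\epsilon\mapsto\Phi(x,r(v+\epsilon\eta))(v,v)$ is convex, uniformly bounded and zero at $0$. By (4), it equals $\epsilon^2\Phi(x,r(v+\epsilon\eta))(\eta,\eta)$. Letting $r\uparrow1$, we get
$$A(x,v+\epsilon\eta)\ge-C/|\epsilon|.$$
Suppose that a Jacobi field $Y\ne0$ along $\exp_x(tv)$ vanishes at both ends. Put $\xi=\dot Y(0)$ and $W=(1-t)\xi(t)$, and carry $Y$ and $W$ to the geodesics $\exp_xt(v+\epsilon\eta)$ by parallel frames. Then $\mathrm{Ind}(Y,Y)$ is smooth in $\epsilon$, non-negative and zero at $0$, so it is $O(\epsilon^2)$. Also $\mathrm{Ind}(W,Y)\to-|\xi|^2$. Testing (3) with $W+\lambda Y$ and optimizing in $\lambda$ gives
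$$A(x,v+\epsilon\eta)(\xi,\xi)\le C-\frac1{C\epsilon^2},$$
a contradiction.

### A.2 The potential

Fix $x_0$ and $w_0,w_1\in\bar I(x_0)$. Put $y_j=\exp_{x_0}w_j$ and
$$u_j=1+c(x_0,y_j)-c(\cdot,y_j),\qquad u=\max(0,u_0,u_1).$$
Let $V(x)$ consist of the minimizing vectors from $x$ to those $y_j$ for which $u_j(x)=u(x)$, together with $0$ if $u(x)=0$. The function $u$ is locally semiconvex, with subdifferential $D(x)=\operatorname{conv}V(x)$. The graphs of $V$ and $D$ are closed, consist of bounded vectors, and equal the zero section outside a compact set. Let $\Gamma$ be the graph of $D$. It suffices to show that $D(x_0)\subset\bar I(x_0)$.

For $w\in\bar I(x)$ and $0<\tau<1$, the triangle inequality gives the following upper bound, which is smooth near $x$ and is an equality at $x$:
$$c(\cdot,\exp_xw)\le\tau^{-1}c(\cdot,\exp_x\tau w)+\tfrac12(1-\tau)|w|^2.\tag{17}$$
So if $x$ minimizes $su+c(\cdot,z)$, every minimizing vector from $x$ to $z$ lies in $sD(x)$.

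Define $F_s:\Gamma\to M$ by $F_s(x,p)=\exp_x(sp)$. Since $su+c(\cdot,z)$ attains its minimum for every $z$, injectivity of $F_s$ implies:

$(P_s)$ *for all $(x,p)\in\Gamma$, we have $sp\in\bar I(x)$, and $x$ minimizes $su+c(\cdot,F_s(x,p))$.*

Distinct points of $\Gamma$ with the same image lie in a fixed compact set. For small $s$, the map $F_s$ is injective. Indeed, the base points of the preimages of $z$ are critical points of $su+c(\cdot,z)$, and they lie in a small ball on which this function is strictly convex.

Let $T$ be the supremum of the $t\le1$ such that $F_s$ is injective for $0<s<t$. By continuity, $(P_T)$ holds. We must prove that $T=1$.

### A.3 Quadratic growth

Let $J\subset(0,1)$ be a compact interval such that $sD(x)\subset\mathcal G(x)$ for all $x$ and all $s\in J$. For $(x,p)\in\Gamma$, let $z=F_s(x,p)$ and let $\hat c$ be the branch at $sp$. We claim that
$$su(\exp_x\xi)+\hat c(\exp_x\xi,z)\ge su(x)+\hat c(x,z)+\delta|\xi|^2\qquad(|\xi|\le\delta),\tag{18}$$
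with $\delta>0$ uniform for $s\in J$ and $x$ in a compact set.

Write $p=\sum\theta_iv_i$ as a convex combination of vectors of $V(x)$, and fix $\tau\in(\max J,1)$. Set
$$\ell_i=\langle v_i-p,\xi\rangle,\qquad q_i=\big(\Phi(x,sv_i)-\Phi(x,sp)\big)(\xi,\xi),\qquad \ell=\max_i\ell_i\ge0.$$
Each function $u+c(\cdot,\exp_xv_i)$ is minimal at $x$. Combine this with (17), Taylor's formula and the inequality $\Phi(x,sv_i)/s\le\Phi(x,\tau v_i)/\tau$. We find that the increment of $su+\hat c(\cdot,z)$ from $x$ to $\exp_x\xi$ is at least
$$\max_i\big(s\ell_i+\tfrac12q_i\big)+\tfrac12(1-s/\tau)|\xi|^2-C|\xi|^3.\tag{19}$$

Splitting $\eta$ along $\xi$ and $\xi^\perp$, we deduce from A3w that $\mathcal C(\xi,\eta)\ge-C|\langle\xi,\eta\rangle||\xi||\eta|$ on $sD(x)$. Apply Taylor's formula on the segments $[sp,sv_i]$ and average. The linear terms cancel, and since $\sum\theta_i\ell_i=0$,
$$\sum\theta_iq_i\ge-C|\xi|\sum\theta_i|\ell_i|\ge-2C|\xi|\ell.$$
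So the maximum in (19) is at least $-C|\xi|\ell$. It is also at least $s\ell-C|\xi|^2$. Either the second bound is non-negative, or $\ell=O(|\xi|^2)$ and the first one is $O(|\xi|^3)$. This proves (18).

### A.4 Continuation

Suppose that $T<1$. Then $TV(x)\subset I(x)$, and $TD(x)\subset\bar I(x)$ by $(P_T)$. By A.1 and induction on the number of vertices, $TD(x)\subset\mathcal G(x)$. So (18) holds for $s=T$.

The map $F_T$ is injective. Otherwise, two distinct points $(x_j,p_j)$ have the same image $z$. By (18), for $s$ slightly below $T$, the function $su+\hat c_j(\cdot,z)$ has a local minimum which tends to $x_j$ as $s\uparrow T$. This minimum gives a point of $F_s^{-1}(z)$ tending to $(x_j,p_j)$. Then $F_s$ is not injective, a contradiction.

By $(P_T)$ and this injectivity, $Tp$ is the only minimizing vector from $x$ to $F_T(x,p)$. Being nonconjugate, it lies in $I(x)$. By compactness, $sD(x)\subset I(x)$ for all $x$ and all $s$ near $T$, so (18) holds for these $s$.

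Suppose now that $F_{s_k}$ identifies two distinct points of $\Gamma$ for a sequence $s_k\downarrow T$. Along a subsequence, both points have the same limit, because $F_T$ is injective. For large $k$ they belong to the same branch $\hat c$. Applying (18) at each of them shows that their base points coincide. The formula for $\operatorname{grad}\hat c$ then shows that their vectors coincide, a contradiction.

Thus $F_s$ is injective slightly beyond $T$, contrary to the definition of $T$. Hence $T=1$, and $(P_1)$ gives $[w_0,w_1]\subset D(x_0)\subset\bar I(x_0)$. ∎
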